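\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{cor}[lm]{Corollary}
\newtheorem{ex}[lm]{Example}

\newcommand{\A}{\mathbf A}
\newcommand{\csat}[1]{\textup{\textsc{Csat}}_{#1}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ptime}{\mathsf P}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\fp}{\mathsf{FP}}
\renewcommand{\o}[1]{\overline{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\keywords{circuit satisfiability, solving equations, dichotomy, meet-semidistributive varieties, counting, supernilpotent algebras}

\begin{document}

\begin{abstract}
Three dichotomy theorems are proved for systems of a fixed number of equations between circuits over a finite algebra. The first concerns algebras from congruence meet-semidistributive varieties, which include all expansions of semilattices. Either such systems can be solved in polynomial time for every fixed number of equations, or the problem is $\np$-complete for some fixed number. The second is the analogous dichotomy for counting solutions, and it holds for every finite algebra with a Taylor term. The third treats congruence modular varieties, where counting solutions of a single equation takes polynomial time if the algebra is $2$-supernilpotent and is $\#\ptime$-complete otherwise. None of the results needs a hypothesis on circuit lower bounds.
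\end{abstract}

\title[Dichotomies for a fixed number of equations]{Dichotomies for a fixed number of equations over finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
How hard is it to decide whether an equation over a fixed finite algebra has a solution? The question was first studied for particular structures, such as groups \cite{gr}, lattices \cite{schwarz} and two-element algebras \cite{gk}. Idziak and Krzaczkowski \cite{ik} represented polynomials by circuits, so that the answer depends only on the polynomial operations of the algebra. We study their problem for a fixed number $k$ of equations.
\begin{description}
\item[$\csat k(\A)$] given a circuit over $\A$ and gates $g_1,g_1',\ldots,g_k,g_k'$, decide whether some input $\o x$ satisfies $g_i(\o x)=g_i'(\o x)$ for all $i\leq k$.
\end{description}
The problem $\#\csat k(\A)$ asks for the number of such inputs.

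If the number of equations is unbounded, every gate can be named by a new variable. The problem is then a constraint satisfaction problem (CSP) \cite{lz}, and its complexity is given by the theorem of Bulatov and Zhuk \cite{bulatov}, \cite{zhuk}. For fixed $k$ this translation can turn an easy problem into a hard one. Supernilpotent algebras from congruence modular varieties are an example. Aichinger \cite{aichinger} solves any fixed number of equations over them in polynomial time, and Kawa\l{}ek and Krzaczkowski \cite{kk} solve one equation in randomized linear time, while unbounded systems are $\np$-complete unless the algebra is abelian \cite{lz}.

The aim of this line of research is a classification of all tractable cases. So far the systematic work has concentrated on congruence modular varieties \cite{ik}. There the main difficulty comes from abelian quotients of different characteristics. They give candidates for $\np$-intermediate problems \cite{ikk20}, and known classifications of related problems \cite{ikk25} assume the Constant Degree Hypothesis of \cite{bst}, which remains open (see \cite{tomar}). We know of no comparable classification outside the modular setting.

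Our main result classifies the finite algebras whose varieties have no abelian congruences at all. These are the congruence meet-semidistributive varieties. The class contains every algebra with a semilattice or a near-unanimity operation, whatever its other operations are. For $N\subseteq A$ and a polynomial $T(x,\o v)$ all of whose values lie in $N$, we call
\[
\Id(N,T)=\{\o v: T(x,\o v)=x\text{ for all }x\in N\}
\]
an \emph{identity relation} of $\A$. An operation of arity at least $2$ is \emph{cyclic} if it is invariant under the cyclic shift of its arguments.

\begin{thm}\label{thm-dec}
Let $\A$ be a finite algebra from a congruence meet-semidistributive variety and let $\ell>|A|$ be a prime. If some $\ell$-ary cyclic operation on the set $A$ preserves all identity relations of $\A$, then $\csat k(\A)$ is in $\ptime$ for every $k$. Otherwise $\csat k(\A)$ is $\np$-complete for every $k\geq |A|^2+|A|2^{|A|}$.
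\end{thm}

Every CSP with constants is equivalent to one of these problems (Example \ref{ex-flat}), and our proof uses the CSP dichotomy. The main step is to show that, in the tractable case, the value of any gate is forced by a bounded number of conditions which a CSP algorithm can handle.

For counting, abelian quotients cause no difficulty, and a dichotomy holds in a much larger class.

\begin{thm}\label{thm-count}
Let $\A$ be a finite algebra with a Taylor term or, more generally, with no prime quotient of type $\mathbf 1$. Then either $\#\csat k(\A)$ is in $\fp$ for every $k$, or it is $\#\ptime$-complete for all sufficiently large $k$.
\end{thm}

In the modular case one equation suffices, and the border runs through the class of algebras studied in \cite{kk}.

\begin{thm}\label{thm-cm}
Let $\A$ be a finite algebra from a congruence modular variety. If $\A$ is $2$-supernilpotent, then $\#\csat k(\A)$ is in $\fp$ for every $k$. Otherwise $\#\csat 1(\A)$ is $\#\ptime$-complete, even when both sides are written as formulas.
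\end{thm}

A group is $2$-supernilpotent exactly when it is nilpotent of class at most $2$ \cite{ae}, so we obtain the following.

\begin{cor}
Counting solutions of a polynomial equation over a finite group
\begin{itemize}
\item is in $\fp$ if the group is nilpotent of class at most $2$,
\item is $\#\ptime$-complete otherwise.
\end{itemize}
\end{cor}

The closest earlier counting results that we know concern unbounded systems over semigroups \cite{nj}, \cite{klt}, and the jump in complexity between quadratic and cubic polynomials over the two-element field \cite{ek}. Note that Theorems \ref{thm-dec} and \ref{thm-count} do not determine the least hard $k$. In particular they do not fully classify the case $k=1$.

Section \ref{sec-back} collects the results we use. In Section \ref{sec-struct} we prove the hardness part of Theorem \ref{thm-dec} and describe the structure of the remaining algebras. Section \ref{sec-cert} constructs the bounded sets of conditions, and Section \ref{sec-alg} turns them into an algorithm. Theorems \ref{thm-count} and \ref{thm-cm} are proved in Sections \ref{sec-count} and \ref{sec-cm}. Section \ref{sec-conc} contains an example and final remarks.

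\section{Background material}\label{sec-back}
The algebra $\A$ is finite, has at least two elements and has finitely many basic operations. Circuits may contain constant gates. Reductions between counting problems are polynomial time Turing reductions.

We put $\omega=|A|!$. For a self-map $\sigma$ of a subset of $A$ the power $\sigma^\omega$ is idempotent, and $\sigma^{\omega-1}=\sigma^{-1}$ if $\sigma$ is a permutation. The \emph{iterate} of a polynomial $T(x,\o v)$ is the polynomial $T(\cdot,\o v)^\omega(x)$.

Tame congruence theory \cite{hm} assigns one of the types $\mathbf 1,\ldots,\mathbf 5$ to each prime quotient $\alpha\prec\beta$ of congruences. Types $\mathbf 1$ and $\mathbf 2$ are the abelian ones. The variety generated by $\A$ omits type $\mathbf 1$ iff $\A$ has a Taylor term, and it omits types $\mathbf 1$ and $\mathbf 2$ iff it is congruence meet-semidistributive \cite[Theorems 9.6 and 9.10]{hm}. We need the following facts \cite[Theorem 2.8, Lemmas 4.15, 4.17 and 4.20]{hm}.

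\begin{thm}\label{thm-tct}
Let $U$ be a minimal set for $\alpha\prec\beta$ and let $(a,b)\in\beta\setminus\alpha$. Then $U=e(A)$ for an idempotent unary polynomial $e$, and there is a unary polynomial $h\colon A\to U$ with $(h(a),h(b))\in\beta\setminus\alpha$.
\begin{enumerate}
\item For types $\mathbf 3,\mathbf 4,\mathbf 5$ there are an element $1\in U$ and a binary polynomial $\wedge$ preserving $U$ such that $x\wedge1=1\wedge x=x$ and $x\wedge(x\wedge y)=x\wedge y$ on $U$. Exactly one of $h(a),h(b)$ equals $1$.
\item For type $\mathbf 2$ there is a ternary polynomial $d$ preserving $U$ such that $d(x,h(a),h(a))=d(h(a),h(a),x)=x$ on $U$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{bk}]\label{thm-cyc}
If $\A$ has a Taylor term, then it has an idempotent cyclic term of every prime arity greater than $|A|$.
\end{thm}

In the next statement cyclic operations need not be idempotent. This form follows from the usual one by passing to the core.

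\begin{thm}[\cite{bjk}, \cite{bk}, \cite{bulatov}, \cite{zhuk}]\label{thm-csp}
Let $\Gamma$ be a finite set of relations on a finite set $D$. If a cyclic operation preserves $\Gamma$, then $\CSP(\Gamma)$ is in $\ptime$. If $\ell>|D|$ is a prime and no $\ell$-ary cyclic operation preserves $\Gamma$, then $\CSP(\Gamma)$ is $\np$-complete.
\end{thm}

For a finite set $\Psi$ of functions on a finite domain with complex algebraic values, $\#\CSP(\Psi)$ is the problem of summing a given product of functions from $\Psi$ over all assignments to the variables.

\begin{thm}\label{thm-cc}
\leavevmode
\begin{enumerate}
\item \cite{cc} Every problem $\#\CSP(\Psi)$ is in $\fp$ or is $\#\ptime$-hard.
\item \cite{bg} If a symmetric nonnegative matrix $M$ has a nonsingular $2\times2$ principal submatrix with positive entries, then $\#\CSP(\{M\})$ is $\#\ptime$-hard.
\end{enumerate}
\end{thm}

Finally, $\A$ is \emph{$2$-supernilpotent} if the higher commutator $[1,1,1]$ is $0$. A polynomial $\tau(\o x,\o y,\o z)$ is \emph{absorbing} if there are $\o a,\o b,\o c$ and $o$ such that $\tau$ takes the value $o$ whenever $\o x=\o a$ or $\o y=\o b$ or $\o z=\o c$. An algebra with a Mal'cev term is $2$-supernilpotent iff all its absorbing polynomials are constant \cite[Section 6]{am}.

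\section{The structure given by identity relations}\label{sec-struct}
We start by showing that identity relations separate the elements of $A$.

\begin{lm}\label{lm-sep}
Suppose that $\A$ has no prime quotient of type $\mathbf 1$ and let $a\neq b$.
\begin{enumerate}
\item Some unary identity relation contains exactly one of $a,b$.
\item If $\A$ has no prime quotient of type $\mathbf 2$ either, then there are $U\subseteq A$, $1\in U$, a unary polynomial $h\colon A\to U$ and a binary polynomial $\wedge$ preserving $U$ such that exactly one of $h(a),h(b)$ is $1$, and for $x,y\in U$ we have $x\wedge y=1$ iff $x=y=1$.
\end{enumerate}
\end{lm}
\begin{proof}
Apply Theorem \ref{thm-tct} to the congruence $\beta$ generated by $(a,b)$ and a lower cover $\alpha$ of $\beta$. For type $\mathbf 2$ take $T(x,v)=d(e(x),h(a),h(v))$. Then $a\in\Id(U,T)$, while $T(h(a),b)=h(b)\neq h(a)$. For the other types take $T(x,v)=e(x)\wedge h(v)$, so that $\Id(U,T)=h^{-1}(1)$. In this case $x\wedge y=1$ gives $x=x\wedge(x\wedge y)=x\wedge y=1$, and then $y=1$.
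\end{proof}

From now until the end of Section \ref{sec-alg}, $\A$ and $\ell$ are as in Theorem \ref{thm-dec}. A bounded number of equations can impose arbitrarily many identity relations, and this gives hardness.

\begin{lm}\label{lm-hard}
If no $\ell$-ary cyclic operation preserves all identity relations, then $\csat k(\A)$ is $\np$-complete for $k\geq|A|^2+|A|2^{|A|}$.
\end{lm}
\begin{proof}
There are finitely many $\ell$-ary operations on $A$. Hence some finite set $\Gamma$ of identity relations is preserved by no $\ell$-ary cyclic operation, and $\CSP(\Gamma)$ is $\np$-complete. Consider an instance with constraints $\o v_j\in\Id(N_j,T_j)$, and let $\sigma_j$ be the self-map $T_j(\cdot,\o v_j)$ of $N_j$. We write two groups of equations.
\begin{itemize}
\item For each $N\subseteq A$ and $c\in N$, the composition of all $\sigma_j$ with $N_j=N$, taken in a fixed order, sends $c$ to $c$.
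\item For each pair $a\neq b$, with $h$ and $\wedge$ from Lemma \ref{lm-sep}(2), the meet of the elements $h(\sigma_j(c))$, over all $j$ and all $c\in N_j\cap h^{-1}(1)$, equals $1$.
\end{itemize}
They are given by a circuit of linear size, and they hold if every $\sigma_j$ is the identity. Conversely, the first group makes every $\sigma_j$ a permutation. By the second group, $\sigma_j$ maps each $N_j\cap h^{-1}(1)$ into itself, hence onto itself. The sets $h^{-1}(1)$ separate the elements of $A$, so $\sigma_j$ is the identity.
\end{proof}

For the other half of Theorem \ref{thm-dec} we fix an $\ell$-ary cyclic operation $p$ that preserves all identity relations. We also fix an $\ell$-ary idempotent cyclic term $t$ of $\A$, given by Theorem \ref{thm-cyc}. Note that $p$ need not be a polynomial of $\A$.

Call $S\subseteq A$ \emph{closed} if $p$ preserves the relation $f^{-1}(S)$ for every polynomial $f$. Intersections of closed sets are closed, and so are their preimages under unary polynomials. Every unary identity relation is closed, because its preimages are identity relations. Put
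\[
a\leq b\quad\text{iff}\quad\text{every closed set containing $a$ contains $b$.}
\]
By Lemma \ref{lm-sep}(1) this is a partial order. Unary polynomials are monotone with respect to it, and hence all polynomials are. Each set $\{u:u\geq a\}$ is closed.

A \emph{switch} consists of a polynomial $T(x,\o v)$, tuples $\o v^0,\o v^1$ and elements $a<b$ such that
\[
T(a,\o v^0)=a,\qquad T(b,\o v^0)=T(a,\o v^1)=T(b,\o v^1)=b.
\]

\begin{lm}\label{lm-switch}
There is no switch.
\end{lm}
\begin{proof}
Choose a switch for which the range $N$ of $T$ has the fewest elements. After passing to the iterate of $T$, the map $e=T(\cdot,\o v^0)$ is idempotent. Since $eT$ is again a switch, minimality gives $N=e(A)$. If $u\in N$ and $a\leq u<b$, then $T(u,\o v^0)=u$, and $T(u,\o v^1)=b$ by monotonicity. So we may assume that no element of $N$ lies strictly between $a$ and $b$.

Let $\sigma$ be any unary polynomial that has values in $N$ and fixes $a$ and $b$. Then $\sigma T$ is a switch, so $\sigma$ permutes $N$. We write $\sigma^{-1}$ for the polynomial $\sigma^{\omega-1}$.

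Put $s=et$. This polynomial is cyclic, and it is idempotent on $N$. By monotonicity $s(b,a,\ldots,a)$ is $a$ or $b$.

Suppose that $s(b,a,\ldots,a)=b$. Let $J(x,u)=s(x,u,a,\ldots,a)$. The polynomial $\sigma=J(\cdot,a)$ fixes $a$ and $b$, so it permutes $N$. The closed set $\Id(N,\sigma^{-1}J)$ contains $a$. It does not contain $b$, since $J(a,b)=b$ by cyclicity. This contradicts $a\leq b$.

Suppose that $s(b,a,\ldots,a)=a$. Then
\[
\sigma(x)=s\big(T(x,\o v^1),T(x,\o v^0),\ldots,T(x,\o v^0)\big)
\]
fixes $a$ and $b$, so it permutes $N$. Consider two conditions on $(\o v_1,\ldots,\o v_\ell)$:
\begin{gather}
\sigma^{-1}s\big(T(x,\o v_1),\ldots,T(x,\o v_\ell)\big)=x\quad\text{for all }x\in N,\label{eq-one}\\
T\big(\ldots T(T(a,\o v_1),\o v_2)\ldots,\o v_\ell\big)\geq b.\label{eq-two}
\end{gather}
The first defines an identity relation and the second defines a preimage of a closed set, so $p$ preserves both. Both hold for the $\ell$ sequences which have $\o v^1$ in one position and $\o v^0$ elsewhere. As $p$ is cyclic, applying it to these sequences gives a constant sequence $(\o v^*,\ldots,\o v^*)$. Now \eqref{eq-one} and the idempotence of $s$ give $T(a,\o v^*)=a$. Then \eqref{eq-two} says that $a\geq b$, a contradiction.
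\end{proof}

\section{Behavior of circuits without switches}\label{sec-cert}
Fix a circuit. For gates $g,h$ and $c\in A$, let $g[h\leftarrow c]$ denote the gate $g$ in the circuit where $h$ has been replaced by the constant $c$. An \emph{elementary condition} on the input $\o x$ has one of the forms
\[
x_i=a,\qquad g(\o x)\geq a,\qquad g[h\leftarrow c](\o x)\geq a.
\]

\begin{lm}\label{lm-cert}
There is a constant $c_{\A}$ with the following property. For every circuit, gate $g$ and input $\o x^0$ there are at most $c_{\A}$ elementary conditions which hold at $\o x^0$ and imply $g(\o x)=g(\o x^0)$.
\end{lm}
\begin{proof}
Write $h^0=h(\o x^0)$ for every gate $h$. We describe a recursive procedure. It receives a gate $g$ and an upward closed set $S\subseteq A$ with $g^0\notin S$. It returns elementary conditions, true at $\o x^0$, which imply $g(\o x)\notin S$. This is enough: take $S=\{u:u\not\leq g^0\}$ and add the condition $g(\o x)\geq g^0$.

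Let $\pi$ be a path of wires from a gate $h$ to $g$. Compose the operations along $\pi$, putting a new variable in place of every side argument. This gives a polynomial $C_\pi(u,\o v)$. The maps $C_\pi(\cdot,\o v)$ are the \emph{sections} of $\pi$. For an input $\o x$, the values of the side gates determine a section $F_{\o x}$ with
\[
g(\o x)=F_{\o x}(h(\o x)).
\]
A section $F$ is \emph{admissible} if $F(h^0)\geq g^0$. We have
\begin{equation}\label{eq-adm}
h(\o x)\geq h^0\ \text{ and }\ g[h\leftarrow h^0](\o x)\geq g^0\quad\Longrightarrow\quad F_{\o x}\text{ is admissible.}
\end{equation}
Indeed, lowering $h$ to $h^0$ can only lower the side gates, so $g[h\leftarrow h^0](\o x)\leq F_{\o x}(h^0)$.

Call $\pi$ \emph{safe} if $F(h^0)\notin S$ for all its admissible sections $F$. The path of length zero is safe. Choose a longest safe path $\pi$, let $h$ be its first gate, and output the condition $g[h\leftarrow h^0](\o x)\geq g^0$.

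If $h$ is an input gate $x_i$, output also $x_i=h^0$. If $h$ is a constant gate, output nothing more. In both cases \eqref{eq-adm} gives $g(\o x)=F_{\o x}(h^0)\notin S$.

Otherwise $h=f(h_1,\ldots,h_r)$ for a basic operation $f$. Let $\pi_i$ be the extension of $\pi$ by the $i$-th wire entering $h$. Output the conditions $h_i(\o x)\geq h_i^0$. Then call the procedure on all pairs $(h_i,F^{-1}(S))$, where $F$ is an admissible section of $\pi_i$ with $F(h_i^0)\notin S$. There are at most $r2^{|A|}$ such pairs.

To see that this is correct, suppose that $\o x$ satisfies all the conditions and $g(\o x)\in S$. We have $h(\o x)\geq h^0$, so $F_{\o x}$ is admissible and $F_{\o x}(h^0)\notin S$. Change the arguments of $f$ from $h_i^0$ to $h_i(\o x)$ one at a time. For some $i$ the section
\[
F(u)=F_{\o x}\big(f(h_1(\o x),\ldots,h_{i-1}(\o x),u,h_{i+1}^0,\ldots,h_r^0)\big)
\]
of $\pi_i$ satisfies $F(h_i^0)\notin S$ and $F(h_i(\o x))\in S$. It is admissible, since $F(h_i^0)\geq F_{\o x}(h^0)\geq g^0$. But the recursive call guarantees $h_i(\o x)\notin F^{-1}(S)$, a contradiction.

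It remains to bound the depth of the recursion. Let $(g_0,S_0),(g_1,S_1),\ldots$ be a chain of nested calls and put $a_j=g_j^0$. We show that the pairs $(a_j,S_j)$ are distinct, so the depth is at most $|A|2^{|A|}$.

The path from $g_{j+1}$ to $g_j$ used in the call is not safe. It therefore has two admissible sections $F_j,F_j'$ with
\[
F_j^{-1}(S_j)=S_{j+1},\qquad F_j'(a_{j+1})\in S_j.
\]
Suppose that $(a_i,S_i)=(a_j,S_j)=(a,S)$ for some $i<j$. Composing the polynomials of the paths, we get a polynomial $T(x,\o v)$ and tuples $\o v^0,\o v^1$ with
\[
F:=T(\cdot,\o v^0)=F_i\cdots F_{j-2}F_{j-1},\qquad F':=T(\cdot,\o v^1)=F_i\cdots F_{j-2}F_{j-1}'.
\]
These maps satisfy
\[
F^{-1}(S)=S,\qquad F(a)\geq a,\qquad F'(a)\geq a,\qquad F'(a)\in S,\qquad a\notin S.
\]
Put $e=F^\omega$, $a^*=e(a)$ and $L=eF^{\omega-1}F'$. Then $a^*\geq a$ and $a^*\notin S$. Moreover $L(a^*)\geq L(a)\geq a^*$ and $L(a)\in S$. So the sequence $L^n(a^*)$ is nondecreasing, and $b=L^\omega(a^*)$ lies in $S\cap e(A)$. In particular $a^*<b$. The iterate of $eF^{\omega-1}T$ equals $e$ at $\o v^0$ and $L^\omega$ at $\o v^1$. The first map fixes $a^*$ and $b$, and the second sends both to $b$. This is a switch, contrary to Lemma \ref{lm-switch}.
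\end{proof}

\section{Decision algorithm}\label{sec-alg}
We still need to solve sets of elementary conditions. The operation $p$ need not preserve the graphs of the basic operations, so we cannot treat the values of gates as variables of a CSP. We use sets of values instead. The construction resembles the power structure of Feder and Vardi \cite{fv}.

\begin{lm}\label{lm-closed}
Given a circuit and a list of conditions $g(\o x)\in S$ with closed sets $S$, one can decide in polynomial time whether they have a common solution, and find one if they do.
\end{lm}
\begin{proof}
Give each gate $g$ a variable $Y_g$ that ranges over the nonempty subsets of $A$. Impose the constraints
\begin{itemize}
\item $f(Y_{g_1},\ldots,Y_{g_r})\subseteq Y_g$ for each gate $g=f(g_1,\ldots,g_r)$,
\item $c\in Y_g$ for each constant gate $g=c$,
\item $Y_g\subseteq S$ for each condition $g(\o x)\in S$.
\end{itemize}
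A solution $\o x$ of the conditions gives the solution $Y_g=\{g(\o x)\}$ of this CSP. Conversely, given a solution of the CSP, choose any $x_i\in Y_{x_i}$. Then $g(\o x)\in Y_g$ for all $g$ by induction.

Define $\hat p(Y_1,\ldots,Y_\ell)$ to be the set of all values $q(p(\o x^1,\ldots,\o x^\ell))$, where $q$ is a polynomial of any arity and $q(\o x^i)\in Y_i$ for all $i$. This set is nonempty, as $q$ can be a variable. The operation $\hat p$ is cyclic because $p$ is. It preserves constraints of the first kind: write witnesses $q_1,\ldots,q_r$ for the arguments of $f$ in disjoint sets of variables and take $q=f(q_1,\ldots,q_r)$. For the second kind take $q=c$. For the third kind use the definition of a closed set.

By Theorem \ref{thm-csp} the CSP is decidable in polynomial time. Replacing an input gate by a constant gives another instance of our problem, so a solution can be found one coordinate at a time.
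\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dec}]
By Lemma \ref{lm-hard} only the algorithm is missing. Go through all sets of at most $2kc_{\A}$ elementary conditions. There are polynomially many. For each of them substitute the prescribed values of variables and use Lemma \ref{lm-closed} to look for an input satisfying the other conditions. If one is found, test it on the $k$ equations. Accept if some test succeeds.

If the equations have a solution $\o x^0$, then by Lemma \ref{lm-cert} one of these sets holds at $\o x^0$ and forces the values of all $2k$ output gates. The input found for this set passes the test.
\end{proof}

\section{Counting solutions}\label{sec-count}
In this section we prove Theorem \ref{thm-count}. For a finite set $\Psi$ of complex valued functions on $A$, let $Z(\Psi)$ be the following problem. Given a circuit with $n$ inputs and a list of \emph{factors} $\psi_j(\o g_j)$, where $\psi_j\in\Psi$ and $\o g_j$ is a tuple of gates, compute
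\[
\sum_{\o x\in A^n}\ \prod_{j=1}^m\psi_j(\o g_j(\o x)).
\]

We use the standard interpolation argument. If $w(\o x)$ is a product of $m$ algebraic numbers from a fixed finite set, then it has polynomially many possible values. From the sums $\sum_{\o x}c(\o x)w(\o x)^s$ for polynomially many $s\geq1$, a Vandermonde system recovers $\sum_{w(\o x)=v}c(\o x)$ for every $v\neq0$.

\begin{lm}\label{lm-char}
Suppose that $\A$ has no prime quotient of type $\mathbf 1$. There is a finite set $\Phi$ of unary functions such that $Z(\Phi)$ reduces to $\#\csat k(\A)$ for some $k$, and
\begin{itemize}
\item all nonzero values of these functions are roots of unity,
\item $\Phi$ separates the elements of $A$ and is closed under complex conjugation.
\end{itemize}
\end{lm}
\begin{proof}
For each pair $a\neq b$ fix a relation $\Id(N,T)$ as in Lemma \ref{lm-sep}(1). Let $T_u$ be the self-map $T(\cdot,u)$ of $N$. Let $P$ be the set of $u$ for which $T_u$ is a permutation, and let $H$ be the group these permutations generate. For each irreducible character $\chi$ of $H$ put
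\[
\varphi(u)=\chi(T_u)/\chi(\mathrm{id})\ \text{ for }u\in P,\qquad \varphi(u)=0\ \text{ otherwise.}
\]
Let $\Phi'$ consist of all these functions. We first reduce $Z(\Phi')$ to $\#\csat k(\A)$.

Consider factors $\varphi_j(g_j)$, $j\leq m$, with associated $P_j$ and $H_j$. For each $j$ add inputs $y_{j1},\ldots,y_{js}$ and put $\rho_j=T_{y_{j1}}\cdots T_{y_{js}}$, using the polynomial $T$ that belongs to $\varphi_j$. For each $\varphi\in\Phi'$ let $\Pi_\varphi$ be the composition of the maps $\rho_jT_{g_j}\rho_j^{\omega-1}$ over all $j$ with $\varphi_j=\varphi$. The tables of all $\Pi_\varphi$ are computed by a circuit of polynomial size with a constant number $k$ of outputs. They are all permutations iff $g_j$ and all $y_{ji}$ lie in $P_j$ for every $j$.

Prescribe a permutation for each $\Pi_\varphi$, count the solutions and divide by $\prod_j|P_j|^s$. The result is the sum over $\o x$ of the probability of the prescribed outcome, when each $\rho_j$ is produced by $s$ steps of a random walk on $H_j$. The steps generate $H_j$ and include the identity, so the walk approaches the uniform distribution exponentially fast. For uniform $\rho_j$ the sum is a multiple of $1/\prod_j|H_j|$. We therefore obtain it exactly by taking $s=O(n+m)$ and rounding.

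By Schur's lemma, the average of $\rho T_u\rho^{-1}$ over $\rho\in H$ acts as the scalar $\varphi(u)$ in the representation with character $\chi$. So weighting the outcomes by $\prod_\varphi\chi(\Pi_\varphi)/\chi(\mathrm{id})$ gives the value of the instance of $Z(\Phi')$.

Now obtain $\Phi$ from $\Phi'$ by replacing all values of modulus less than $1$ by $0$. The remaining values are roots of unity, and $Z(\Phi)$ reduces to $Z(\Phi')$ by interpolation. Finally, $T_u$ is the identity iff $\varphi(u)=1$ for all $\chi$, so $\Phi$ separates $a$ from $b$.
\end{proof}

The next lemma holds for every finite algebra. Its case distinction follows the orthogonality condition of Cai and Chen \cite{cc}.

\begin{lm}\label{lm-Z}
Let $\Phi$ be a finite set of unary functions, closed under conjugation, whose nonzero values are roots of unity. Then $Z(\Phi)$ is in $\fp$ or is $\#\ptime$-hard.
\end{lm}
\begin{proof}
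Let $R$ consist of $0$ and a finite group of roots of unity containing the nonzero values. Let $r\geq2$ exceed the arities of the basic operations. There are finitely many $R$-valued functions of arity at most $r$. Choose a maximal set $\Psi\supseteq\Phi$ of them which is closed under conjugation and such that $Z(\Psi)$ reduces to $Z(\Phi)$. By maximality, $\Psi$ is closed under products and substitution of polynomials, as long as the arity stays at most $r$.

For $F\in\Psi$ consider the rows $F_u=F(u,\cdot)$ and their inner products
\[
G(u,v)=\sum_{\o y}F(u,\o y)\,\overline{F(v,\o y)}.
\]
Factors $G(g,h)$ can be simulated in $Z(\Psi)$ by adding inputs. If two rows of some $F$ are neither orthogonal nor proportional, then by the Cauchy--Schwarz inequality Theorem \ref{thm-cc}(2) applies to $M(u,v)=G(u,v)G(v,u)$. In this case $Z(\Phi)$ is $\#\ptime$-hard.

Assume that this never happens. Put $K_F(u,v)=\lambda$ if $F_u=\lambda F_v\neq0$, and $K_F(u,v)=0$ if there is no such $\lambda$. Then $G(u,v)G(u,u)^{s-1}=K_F(u,v)G(u,u)^s$, and $G(u,u)>0$ whenever $K_F(u,v)\neq0$. So $K_F$ and its conjugate $K_F(v,u)$ can be simulated by interpolation. Hence $K_F\in\Psi$.

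Call a binary $K\in\Psi$ a \emph{kernel} if its support is an equivalence relation on a subset of $A$, and $K(u,w)=K(u,v)K(v,w)$ whenever $K(u,v)\neq0$. Every $K_F$ is a kernel, and so is a product of kernels. Let $n_K(v)=\sum_wK(v,w)K(w,v)$ be the size of the class of $v$. The identity
\begin{equation}\label{eq-split}
F(u,\o y)=\sum_{v:\,n_K(v)\neq0}\frac{K(u,v)\,F(v,\o y)}{n_K(v)}
\end{equation}
holds in two situations:
\begin{enumerate}
\item[(a)] $F\in\Psi$ and $K=K_F$,
\item[(b)] $F(u,\o y)=\prod_iK_i(u,y_i)$ for kernels $K_i$, and $K=\prod_iK_i$.
\end{enumerate}
Indeed, in both of them $F(u,\cdot)=K(u,v)F(v,\cdot)$ whenever $K(u,v)\neq0$, and $F(u,\cdot)=0$ whenever $K(u,u)=0$.

We now remove the circuit from an instance of $Z(\Psi)$. Call a factor \emph{simple} if all its arguments are inputs, or if it is $K(g,y)$ for a kernel $K$ and an input $y$. Applying (a) to each argument in turn replaces any factor by at most $r+1$ simple ones, at the cost of new inputs $v$ with weights $1/n_K(v)$. First make all factors simple.

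Then process the non-input gates in reverse topological order. If the current gate $g$ occurs in some factors, then by (b) we may assume that it occurs in just one, $K(g,v)$. If $g=f(g_1,\ldots,g_q)$, where $q=0$ for a constant, this factor is $K(f(g_1,\ldots,g_q),v)$. That is a function from $\Psi$ applied to $g_1,\ldots,g_q,v$, and we make it simple. Now $g$ no longer occurs.

Each gate adds a bounded number of factors. We end with an instance of $\#\CSP(\Psi)$ with additional weights $1/n_K(v)$. These are handled by interpolation, since $n_K$ can be simulated. Thus $Z(\Phi)$, $Z(\Psi)$ and $\#\CSP(\Psi)$ are equivalent, and Theorem \ref{thm-cc}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-count}]
Take $\Phi$ from Lemma \ref{lm-char}. If $Z(\Phi)$ is $\#\ptime$-hard, then so is $\#\csat k(\A)$ for all large $k$. Otherwise $Z(\Phi)$ is in $\fp$ by Lemma \ref{lm-Z}. Since $\Phi$ separates elements, every complex function on $A$ is a polynomial in the members of $\Phi$. So for each $k$ the indicator function of a system of $k$ equations is a fixed linear combination of products of factors $\varphi(g)$, and $\#\csat k(\A)$ reduces to $Z(\Phi)$.
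\end{proof}

\section{Counting in congruence modular varieties}\label{sec-cm}
Theorem \ref{thm-cm} follows from the two lemmas below. In both of them $\A$ belongs to a congruence modular variety.

\begin{lm}
If $\A$ is $2$-supernilpotent, then $\#\csat k(\A)$ is in $\fp$ for every $k$.
\end{lm}
\begin{proof}
The algebra $\A$ is nilpotent \cite{ks}. So it has a Mal'cev term $d$, and for any fixed $1\in A$ the product $xy=d(x,1,y)$ is a loop operation whose divisions are polynomials \cite[Chapter 7]{fm}. The associator $((xy)z)/(x(yz))$ is absorbing, so this loop is a group. The polynomial $[[x,y],z]$ is absorbing too, so commutators lie in the center $C$ of the group.

Write the system as $F(\o x)=\o b$ for a polynomial map $F\colon A^n\to A^k$ with $F(\o1)=\o1$. Define $\beta$ by
\[
F(\o x\,\o y)=F(\o x)F(\o y)\beta(\o x,\o y).
\]
The coordinates of $[\beta(\o x,\o y),\o z]$ and of $\beta(\o x\,\o z,\o y)\beta(\o z,\o y)^{-1}\beta(\o x,\o y)^{-1}$ are absorbing. Hence $\beta$ has values in $C^k$ and is multiplicative in its first argument, and likewise in the second. In particular $F$ induces a homomorphism $A^n\to(A/C)^k$.

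The target group has constant size. So we can find $\o x_0$ with $F(\o x_0)\in\o bC^k$, or conclude that there are no solutions. Replacing $F$ by $F(\o x_0)^{-1}F(\o x_0\o x)$ and $\o b$ by $F(\o x_0)^{-1}\o b$, we may assume that $\o b\in C^k$. The number of solutions is then
\[
|C|^{-k}\sum_\psi\psi(\o b)^{-1}\sum_{\o x\in S}\psi F(\o x),
\]
where $\psi$ runs over the characters of $C^k$ and $S=F^{-1}(C^k)$.

The subgroup $S$ has bounded index, so we can compute its order and, by Schreier's lemma, a list of generators. Append their pairwise commutators to get a list $s_1,\ldots,s_m$. Each subgroup $\langle s_i,\ldots,s_m\rangle$ contains the derived subgroup of $S$ or is central, so it is normal in $S$. It follows by induction that $s_1^{t_1}\cdots s_m^{t_m}$ is uniform on $S$ when $\o t$ is uniform on $\mathbb Z_{2|A|}^m$. Moreover
\[
\psi F(s_1^{t_1}\cdots s_m^{t_m})=\prod_i\psi F(s_i)^{t_i}\,\psi\beta(s_i,s_i)^{t_i(t_i-1)/2}\prod_{i<j}\psi\beta(s_i,s_j)^{t_it_j}.
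\]
This equals $\zeta^{Q(\o t)}$, where $\zeta$ is a primitive root of unity of order $2|A|$ and $Q$ is an integer polynomial of degree at most $2$. Such quadratic exponential sums over $\mathbb Z_{2|A|}^m$ are computable in polynomial time \cite{ccll}.
\end{proof}

\begin{lm}
If $\A$ is not $2$-supernilpotent, then $\#\csat1(\A)$ is $\#\ptime$-hard, even for formulas.
\end{lm}
\begin{proof}
We reduce from $\#\CSP(\{M\})$ for a matrix $M$ as in Theorem \ref{thm-cc}(2). An instance of this problem is a multigraph. Long meets and sums below are arranged in balanced trees, which gives formulas of polynomial size.

Suppose first that $\A$ is not solvable. By \cite[Theorem 8.5 and Lemma 4.17]{hm} there is an idempotent polynomial $e$ with a two-element range $\{0,1\}$ on which polynomials induce both lattice operations. Consider the equation $\bigwedge_{uv}(e(x_u)\vee e(x_v))=1$, where $uv$ runs over the edges. Its number of solutions is the value of the instance for the matrix $M(a,b)=e(a)\vee e(b)$. We may replace each edge by a path of length two, and Theorem \ref{thm-cc}(2) applies to $M^2$, which is positive of rank two.

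Now let $\A$ be solvable, so that it has a Mal'cev term $d$ \cite[Chapter 6]{fm}. Let $\delta$ be a maximal congruence such that $\A/\delta$ is not $2$-supernilpotent, and let $\mu$ cover $\delta$. Take a polynomial $\tau(\o x,\o y,\o z)$ which modulo $\delta$ is nonconstant and absorbing, with witnesses $\o a,\o b,\o c,o$. Since $\A/\mu$ is $2$-supernilpotent, all values of $\tau$ lie in $o/\mu$. As $\mu/\delta$ is abelian, $(o/\mu)/\delta$ is an abelian group with $x+y=d(x,o,y)$ and $-x=d(o,x,o)$. Choose a character $\psi$ of this group and a point with $\psi\tau(\o x^1,\o y^1,\o z^1)\neq1$. Put
\[
M(\o x,\o x')=\sum_{\o y}\Big|\sum_{\o z}\psi\big(\tau(\o x,\o y,\o z)-\tau(\o x',\o y,\o z)\big)\Big|^2.
\]
This matrix is symmetric and has a constant diagonal. The summand $\o y=\o b$ shows that all entries are positive. The entry $M(\o x^1,\o a)$ is smaller than the diagonal entries, because for $\o y=\o y^1$ the terms with $\o z=\o c$ and $\o z=\o z^1$ differ. So Theorem \ref{thm-cc}(2) applies.

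Introduce variables $\o x_u$ for each vertex and $\o y_\epsilon,\o z_\epsilon,\o z_\epsilon'$ for each edge $\epsilon=uv$. The value of the instance is the sum of $\psi(W)$ over all assignments, where
\[
W=\sum_{\epsilon=uv}\big(\tau(\o x_u,\o y_\epsilon,\o z_\epsilon)-\tau(\o x_v,\o y_\epsilon,\o z_\epsilon)-\tau(\o x_u,\o y_\epsilon,\o z_\epsilon')+\tau(\o x_v,\o y_\epsilon,\o z_\epsilon')\big).
\]
This sum is determined by the numbers of solutions of $W=w$ for $w\in o/\mu$.
\end{proof}

\section{Conclusions}\label{sec-conc}
The algorithm of Section \ref{sec-alg} calls the general CSP algorithm. The following example shows that this is unavoidable.

\begin{ex}\label{ex-flat}
Let $\Gamma$ be a finite set of relations on $D$ that contains all singletons. Let $\A_\Gamma$ have universe $D\cup\{0\}$ and the following operations, each equal to $0$ in the cases not listed:
\begin{itemize}
\item $u\wedge v=u$ if $u=v$,
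\item $u\triangleright v=u$ if $v\neq0$,
\item $f_R(u_1,\ldots,u_r)=u_1$ if $(u_1,\ldots,u_r)\in R$, for each $R\in\Gamma$.
\end{itemize}
\end{ex}

Since $\wedge$ is a semilattice operation, Theorem \ref{thm-dec} applies to $\A_\Gamma$. An instance of $\CSP(\Gamma)$ is expressed by the single equation $(\ldots(c\triangleright f_{R_1}(\o v_1))\ldots)\triangleright f_{R_m}(\o v_m)=c$ with $c\in D$. Conversely, a nonzero gate has the value of its leftmost leaf. So prescribing a nonzero value to a gate gives an instance of $\CSP(\Gamma)$ with equalities, while the value $0$ is witnessed by the values of boundedly many variables, which we can enumerate. Thus $\csat k(\A_\Gamma)$ and $\CSP(\Gamma)$ are equivalent under polynomial time Turing reductions, for every $k$. In contrast, unbounded systems over $\A_\Gamma$ express $|D|$-coloring, so they are $\np$-complete whenever $|D|\geq3$.

The criterion of Theorem \ref{thm-dec} is decidable. A nonempty identity relation has the form $\Id(e(A),eT)$ for an idempotent unary polynomial $e$. For a given $p$, the tuples
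\[
\big(T(\cdot,\o v^1),\ldots,T(\cdot,\o v^\ell),T(\cdot,p(\o v^1,\ldots,\o v^\ell))\big)
\]
form a subalgebra of $(\A^A)^{\ell+1}$, generated by those in which $T$ is a variable or a constant. So preservation of all identity relations can be checked by a finite computation.

Two questions remain open here. The first is to find the least hard $k$ in Theorem \ref{thm-dec}. It can exceed $1$: over the two-element lattice one equation is tractable \cite{schwarz}, while two equations express monotone $3$-SAT. The second is to classify the decision problem when type $\mathbf 2$ is allowed. In view of \cite{ikk20} a dichotomy is not expected there in general, but it may hold when all abelian quotients have the same characteristic.

\end{document}
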